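\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Singular Weak Solutions of the Maxwell--Stefan System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
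\maketitle

\begin{abstract}
Braukhoff, Raithel, and Zamponi proved that weak solutions of the Maxwell--Stefan system are regular outside a set of parabolic Hausdorff dimension less than $d$. Bothe recently obtained global smooth solutions for three species and for additive or multiplicative friction coefficients. We show that for general coefficients full regularity is false. For every large $n$ there are constant positive binary diffusivities for which the $n$-species system in $\R^3$ has a stationary weak solution that is discontinuous at the origin, with all concentrations bounded away from zero. In each dimension $d\ge3$ this gives a singular set of dimension $d-1$, the largest integer that partial regularity allows. The solution is constant along logarithmic spirals. Its construction combines homogenization, a density theorem for the fluxes that dilute species can carry, and a fixed point argument in which the diffusivities are among the unknowns.
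\end{abstract}

\section{Introduction}

We study the regularity of weak solutions of the Maxwell--Stefan system
\begin{align}\label{MS}
\partial_tu_i+\nabla\cdot J_i=f_i(u),\qquad
\nabla u_i=-\sum_{j\ne i}\frac{u_jJ_i-u_iJ_j}{D_{ij}},\qquad
\sum_{i=1}^nu_i=1,\qquad\sum_{i=1}^nJ_i=0
\end{align}
in $\Omega\times(0,T)$, where $\Omega\subset\R^d$. Here $u_i\ge0$ is the mole fraction of the $i$-th species and $J_i$ is its flux. The binary diffusivities $D_{ij}=D_{ji}>0$ are constants, and $f$ is continuous with $\sum_if_i=0$. Solving for the fluxes turns \eqref{MS} into a cross-diffusion system. It has local strong solutions \cite{B11} and, thanks to its entropy structure, global weak solutions \cite{JS}.

Braukhoff, Raithel, and Zamponi \cite{BRZ} extended the partial regularity theory of Giaquinta and Struwe \cite{GS} to cross-diffusion systems with entropy structure. By their Theorem~1, a weak solution of \eqref{MS} has a H\"older continuous gradient outside a relatively closed singular set $\Sigma$, and
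\begin{align}\label{partial}
\mathcal H^{d-\gamma}(\Sigma)=0\qquad\text{for some }\gamma>0 .
\end{align}
The strongest conceivable improvement is that $\Sigma=\emptyset$ for all $n$, $d$, and $D_{ij}$.

Recent results point in that direction. For $f=0$, large regular data, and any $d\ge2$, Bothe constructed global strong solutions when $n=3$ \cite{Bter}, when the frictions $1/D_{ij}$ have the form $g_i+g_j$ \cite{Badd}, and when they have the form $g_ig_j$ \cite{Bdar}. These proofs use spectral coordinates that diagonalize the system, and they leave general coefficients open. The two-species Shigesada--Kawasaki--Teramoto model, another example in \cite{BRZ}, has global classical solutions as well \cite{BGZ}.

For general elliptic and parabolic systems, singular solutions are well known \cite{DG,GM,SJ,Mo}. In those examples the coefficients are functions fitted to the solution, and they distinguish between spatial directions. Neither freedom exists in \eqref{MS}: the system is isotropic and is determined by finitely many positive numbers. We show that it nevertheless has singular solutions. Partial regularity is therefore the right kind of statement for \eqref{MS}, and \eqref{partial} cannot be improved by more than one dimension.

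Several of our tools are borrowed. Spiral self-similarity appears in Mooney's counterexamples \cite{Mo}. The approximation of anisotropic media by isotropic ones goes back to Marino and Spagnolo \cite{MSp}, and we use it through the lamination formula of Murat and Tartar \cite{Al,Ta}. Generating a dense space by iterating a quadratic operation resembles the saturation method of control theory \cite{AS}. The exponentially slow escape from a strong drift is the metastability phenomenon of \cite{FW}.

\subsection{Overview}
The results are stated in Section~\ref{s:results}. In Section~\ref{s:strategy} we reduce the problem to the sphere and formulate three propositions. These are proved in Sections~\ref{s:linear}, \ref{s:density}, and \ref{s:medium}, and combined in Section~\ref{s:proofs}.

\subsection{Notation}
We write $\mathcal H^s$ for the Hausdorff measure of the parabolic metric $\max\{|x-x'|,|t-t'|^{1/2}\}$. The unit sphere of $\R^3$ is $\Sph$, with polar angle $\vartheta$, azimuth $\varphi$, and standard area form $\omega$. Function spaces are taken over $\Sph$ unless another domain is named. Standard estimates and maximum principles for elliptic equations are used without comment.

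\section{Main results}\label{s:results}

\begin{definition}[Weak solution]
A \emph{local weak solution} of \eqref{MS} is a function $u\ge0$ with $\nabla u\in L^2_{\rm loc}$ for which \eqref{MS} holds in the sense of distributions, with fluxes $J_i\in L^2_{\rm loc}$. It is a \emph{weak solution with no-flux boundary conditions} if $\nabla u,J_i\in L^2(\Omega\times(0,T))$ and the test functions need not vanish on $\partial\Omega$.
\end{definition}

Let $R(s)$ be the rotation of $\R^3$ by the angle $s$ about the third axis. Our main result is:

\begin{theorem}\label{t:main}
For every sufficiently large $n$ there are constants $D_{ij}=D_{ji}>0$ and a smooth non-constant map $U:\Sph\to(0,1)^n$ such that
\begin{align}\label{spiral}
u(x,t)=U\Big(R(-\log|x|)\,\frac{x}{|x|}\Big)
\end{align}
is a local weak solution of \eqref{MS} in $\R^3\times\R$ with $f=0$. It is smooth for $x\ne0$ and discontinuous at $x=0$.
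\end{theorem}

\begin{corollary}\label{c:dim}
For these coefficients and every $d\ge3$ there is a stationary local weak solution whose singular set has parabolic Hausdorff dimension $d-1$. For $d=2$, stationary weak solutions have no singular points, whatever the coefficients.
\end{corollary}

The example can also be placed in the exact setting of \cite[Theorem~1]{BRZ}.

\begin{theorem}\label{t:noflux}
Let $n\ge8$, $D_{ij}$, and $u$ be as in Theorem~\ref{t:main}, and let $\Omega=B_3\subset\R^3$. There is a continuous $f$ with $\sum_if_i=0$, vanishing on $U(\Sph)$, for which \eqref{MS} has a stationary weak solution with no-flux boundary conditions that equals $u$ in $B_1$. Its singular set is $\{0\}\times(0,T)$.
\end{theorem}

\begin{remark}
The proof gives no useful bound on $n$. Our solutions are singular at all times, so we do not decide whether singularities can form from smooth data. Time-dependent singularities in $d=2$, and singular sets of dimension strictly between $d-1$ and $d$, also remain open.
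\end{remark}

\section{Our strategy}\label{s:strategy}

The solution consists of a solvent and many dilute species. The first $m$ dilute species, called \emph{labels}, are far more abundant than the remaining \emph{light} ones and form the medium in which those move. We close the following loop.
\begin{enumerate}[label=(\arabic*)]
\item If the labels are close to a certain profile, light species can carry a flux without any forcing (Proposition~\ref{p:linear}). In fact their total flux can approximate any admissible field (Proposition~\ref{p:density}).
\item If the light species are fast, their flux can be large while their mass, and the force they exert on the labels, are negligible. The constraint $\sum_iJ_i=0$ then gives the solvent a flux $b$ of our choice.
\item A suitable strong flux $b$ holds the labels close to the required profile. The remaining leak is exponentially small, and further light species compensate for it (Proposition~\ref{p:medium}).
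\end{enumerate}

\subsection{Reduction to the sphere}

On $\Sph$, the symbols $\nabla$, $\cdot$, $|\cdot|$, and $\flat$ refer to the analytic metric $d\vartheta^2+\frac{\sin^2\vartheta}{1+\sin^2\vartheta}\,d\varphi^2$. The divergence $\dv$ and all integrals refer to $\omega$, and $dY^\flat=(\curl Y)\,\omega$. Put
\begin{align*}
\alpha=\frac{\sin^2\vartheta}{1+\sin^2\vartheta}\,d\varphi,\qquad
\Div Y=\dv Y-\alpha(Y),\qquad
\cL=\Div\nabla=\Delta_{\Sph}+\partial_\varphi^2-\partial_\varphi,\qquad
\ell(Y)=\int\alpha(Y).
\end{align*}
The form $d\alpha=2\cos\vartheta\,(1+\sin^2\vartheta)^{-2}\,\omega$ vanishes only on the equator. We call $Y$ \emph{solenoidal} if $\Div Y=0$, or equivalently $d(\iota_Y\omega)=\alpha\wedge\iota_Y\omega$. In that case $\Div(gY)=Y\cdot\nabla g$.

A function $g$ on $\Sph$ lifts to a function $\hat g$ on $\R^3\setminus\{0\}$ as in \eqref{spiral}. A vector field lifts to
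\begin{align*}
\hat Y=\frac1r\Big(-\widehat{\alpha(Y)}\,e_r+\widehat{Y^\vartheta}\,e_\vartheta+\frac{\widehat{\alpha(Y)}}{\sin\vartheta}\,e_\varphi\Big),\qquad r=|x|.
\end{align*}
A calculation in spherical coordinates gives
\begin{align}\label{lift}
\widehat{\nabla g}=\nabla\hat g,\qquad\nabla\cdot\hat Y=r^{-2}\,\widehat{\Div Y},\qquad|\hat Y|=r^{-1}\widehat{|Y|}.
\end{align}
So we must solve the last three equations of \eqref{MS} on $\Sph$, with solenoidal fluxes and non-constant densities.

\begin{lemma}[Solenoidal fields]\label{l:sol}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A field $Y\in W^{k,q}$, with $k\ge0$ and $1<q<\infty$, has a decomposition $Y=\nabla p+Q$ with $Q$ solenoidal if and only if $\ell(Y)=0$. The two parts are unique and bounded in $W^{k,q}$. Moreover, $\Div$ has a right inverse that gains one derivative.
\item A distribution $\zeta$ with $d\zeta+\zeta\alpha=0$ on an open set vanishes there.
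\item Let an annulus be foliated by the level curves of a function $\rho$, each of which bounds a disk in an open hemisphere. For every smooth $F$ there is a unique smooth solenoidal $Q$ on the annulus with $Q\cdot\nabla\rho=F$. Its restriction to a level curve depends only on $F$ near that curve.
\item The map $Q\mapsto\alpha(Q)$ is injective on smooth solenoidal fields.
\item A smooth solenoidal field can take arbitrary values at two distinct points. At a single point, its value and its derivative in one given direction can be prescribed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $-\int p\,\cL p=\int|\nabla p|^2$, the elliptic operator $\cL$ maps functions modulo constants isomorphically onto functions of mean zero. Now use $\int\Div Y=-\ell(Y)$.

(ii) Such a $\zeta$ is smooth, and applying $d$ gives $\zeta\,d\alpha=0$.

(iii) In coordinates $(\rho,s)$ write $\iota_Q\omega=A\,ds+B\,d\rho$. Then $F$ determines $A$, and $Q$ is solenoidal exactly when $\partial_sB-\alpha_sB=\partial_\rho A-\alpha_\rho A$. This equation has a unique periodic solution, because $\oint\alpha\ne0$ by Stokes' theorem.

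(iv) If $\alpha(Q)=0$, then $Q=Q^\vartheta\partial_\vartheta$ and $Q^\vartheta\sin\vartheta$ does not depend on $\vartheta$. Hence $Q=0$.

(v) By (i), a functional that annihilates the smooth solenoidal fields has the form $Y\mapsto\langle\zeta,\Div Y\rangle$. If it is supported in a finite set, then by (ii) so is $\zeta$. If it is non-zero it therefore has order at least one. If it has order one, its leading part is a multiple of $\dv Y$, which involves derivatives in both directions.
\end{proof}

\subsection{Mixtures in a given medium}

Consider a smooth equation between Banach spaces. We call a solution \emph{regular} if the derivative with respect to the unknowns has a bounded right inverse there. The implicit function theorem then solves every $C^1$-small perturbation of the equation. The perturbed solution is regular, and it is locally unique in the affine space parallel to the range of the right inverse. We call this the \emph{solution map}.

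A \emph{medium} is a family $\theta=(\theta_1,\dots,\theta_m)$ of positive functions in $W^{1,8}$. We always set $\theta_0=1$.

\begin{definition}[Mixture]
A \emph{mixture in $\theta$} consists of finitely many positive densities $u_i\in W^{1,8}$, solenoidal fluxes $J_i\in L^8$, and constants $\kappa_{ia}\ge0$ and $K_{ij}=K_{ji}\ge0$, with $\kappa_{i0}>0$, such that
\begin{align}\label{mix}
E_i:=\nabla u_i+\Big(\sum_{a=0}^m\kappa_{ia}\theta_a\Big)J_i+\sum_jK_{ij}(u_jJ_i-u_iJ_j)=0\qquad\text{in }L^8 .
\end{align}
It is \emph{regular} if it is a regular solution when the unknowns are the $u_i$, the $J_i$, and the non-zero constants. Its \emph{total flux} is $\sum_iJ_i$.
\end{definition}

A regular mixture persists, with slightly different constants, if $\theta$ is perturbed in $C^0$ and a small right-hand side in $L^8$ is added. Fluxes are multiplied only by continuous functions, and $W^{1,8}$ embeds compactly into $C^0$. By local uniqueness, the solution map is therefore weakly continuous on small closed balls of data, with media converging uniformly.

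Unions of regular mixtures are regular, and so are the rescalings
\begin{align}\label{scale}
(u,J,\kappa,K)\mapsto\big(\lambda u,\ \lambda\tau J,\ \kappa/\tau,\ K/(\lambda\tau)\big),\qquad\lambda,\tau>0 .
\end{align}
Each equation in \eqref{mix} has the form $\nabla u+vJ-uW=0$ with $J$ and $W$ solenoidal. This implies
\begin{align}\label{boot}
\cL u=W\cdot\nabla u-J\cdot\nabla v .
\end{align}
The matrix acting on the fluxes in \eqref{mix} is diagonally dominant by columns, hence invertible. It follows that $(u,J)\in W^{2,4}\times W^{1,4}$. Likewise, convergence in $W^{1,8}\times L^8$ improves to convergence in $W^{2,4}\times W^{1,4}$ wherever the media converge in $W^{1,8}$. We use this remark freely, also for rescaled versions of \eqref{mix}.

\subsection{The three steps of the construction}

The starting point is a linear system with a non-trivial solution. In it $i\in\{1,2\}$ and $i'=3-i$.

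\begin{prop}[A linear example]\label{p:linear}
There are smooth positive $\beta_i$, smooth $p_i$, and smooth solenoidal $Q_i$ such that $Q_1\wedge Q_2\ne0$ almost everywhere and
\begin{align}\label{lin}
\nabla p_i+\beta_iQ_i+Q_i-Q_{i'}=0 .
\end{align}
This solution is regular when the unknowns are $(p_i,Q_i)\in W^{1,8}\times L^8$ and the $\beta_i$, the latter varying in a suitable finite-dimensional affine space of smooth functions.
\end{prop}

We fix smooth positive functions $\bar\theta_0=1,\bar\theta_1,\bar\theta_2,\dots$ whose span is dense in $C^0$. We choose the first few so that each $\beta_i$ is a finite sum $\sum_a\kappa_{ia}\bar\theta_a$ with $\kappa_{ia}\ge0$ and $\kappa_{i0}>0$, and so that its admissible variations lie in the span of those $\bar\theta_a$ with $\kappa_{ia}>0$. To do so, include the variations plus large constants, and then include $\beta_i$ minus a small multiple of the sum of all these functions and $\bar\theta_0$.

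\begin{prop}[Density of total fluxes]\label{p:density}
There are $m$ and $\eps_0>0$ with the following property. If $\theta$ is a medium with $\|\theta_a-\bar\theta_a\|_\infty\le\eps_0$ for $1\le a\le m$, then the total fluxes of the regular mixtures in $\theta$ are dense among the solenoidal fields in $W^{1,4}$.
\end{prop}

Increasing $m$ and decreasing $\eps_0$, we may assume that one of $\bar\theta_1,\dots,\bar\theta_m$ has oscillation larger than $2\eps_0$.

Finally we treat the labels $\theta_a$ as species with solenoidal fluxes $I_a\in L^8$, moving in a solvent with a prescribed flux $b$. They are coupled to finitely many mixtures, each with a positive weight. Let $t_i$ be the weight of the mixture that contains species $i$, and set
\begin{align*}
P_a=\sum_it_i\kappa_{ia}u_i,\qquad Z_a=\sum_it_i\kappa_{ia}J_i\qquad(1\le a\le m).
\end{align*}
With a large constant $A$, the coupled system is
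\begin{subequations}\label{core}
\begin{align}
\nabla\theta_a+(1+A^{-3}P_a)I_a-\theta_a(b+A^{-2}Z_a)&=0,\label{core1}\\
E_i-A^{-1}u_i\Big(\kappa_{i0}b+\sum_{a\ge1}\kappa_{ia}I_a\Big)&=0.\label{core2}
\end{align}
\end{subequations}
Its unknowns are the densities, the fluxes, the weights, and the non-zero constants $\kappa_{ia}$, $K_{ij}$.

\begin{prop}[Sustaining the medium]\label{p:medium}
For some smooth solenoidal $b$ and some $A$, the system \eqref{core} has a regular solution with positive densities and weights such that $\|\theta_a-\bar\theta_a\|_\infty<\eps_0$ for $1\le a\le m$.
\end{prop}

\section{Proof of Proposition \ref{p:linear}: A linear example}\label{s:linear}

We first allow the $\beta_i$ to be symmetric tensors $B_i$, and then remove the anisotropy by homogenization.

\paragraph{Step 1: An anisotropic solution.}
Let $\Psi>0$ be smooth on $(0,\pi)$ and equal to $\sin^4\vartheta$ near the endpoints. The field
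\begin{align*}
Q_\Psi=\frac{\Psi}{\sin\vartheta}\,\partial_\vartheta+\frac{(1+\sin^2\vartheta)\Psi'}{\sin^3\vartheta}\,\partial_\varphi
\end{align*}
is smooth and solenoidal. It vanishes only at the poles, where its linearization is a non-zero infinitesimal rotation. Elsewhere $Q_\Psi\cdot\nabla h_1>0$, where $h_1=-\cos\vartheta$.

Let $\Phi$ be a Hamiltonian diffeomorphism for $d\alpha$ that is compactly supported in the two open hemispheres and moves both poles. Then $\Phi^*\alpha=\alpha+d\xi$ for some function $\xi$. Put $Q_1=Q_{\Psi_1}$, and define $Q_2$ by $\iota_{Q_2}\omega=e^{-\xi}\Phi^*(\iota_{Q_{\Psi_2}}\omega)$. The field $Q_2$ is solenoidal, and it is a positive multiple of the pull-back of $Q_{\Psi_2}$. In particular, $h_2=h_1\circ\Phi$ increases strictly along $Q_2$ away from its two zeros.

At a zero of $Q_i$ the linearization has imaginary eigenvalues. So $\curl Q_i\ne0$ there, and this value does not depend on $\Psi_i$. At the same point, $\curl Q_{i'}$ is a non-constant affine function of the value of $\Psi_{i'}''$ at the corresponding latitude. The two zeros of $Q_i$ correspond to different latitudes. We can therefore arrange that
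\begin{align*}
\curl Q_{i'}=2\curl Q_i\qquad\text{at the zeros of }Q_i,\quad i=1,2.
\end{align*}
Choose a smooth $p_i^0$ such that $Q_{i'}-2Q_i-\nabla p_i^0$ vanishes to second order at these zeros. Put $p_i=p_i^0-Ch_i$ and $F_i=Q_{i'}-Q_i-\nabla p_i$. For large $C$ we have $F_i\cdot Q_i\ge c|Q_i|^2$ and $|F_i|\le C'|Q_i|$. Hence the symmetric tensor
\begin{align*}
B_i=\frac{F_i\otimes F_i}{F_i\cdot Q_i}+\frac{Q_i^\perp\otimes Q_i^\perp}{|Q_i|^2}
\end{align*}
is bounded and uniformly positive, and $B_iQ_i=F_i$. With $p=(p_1,p_2)$ and $Q=(Q_1,Q_2)$ this reads
\begin{align*}
\nabla p+MQ=0,\qquad M=\begin{pmatrix}B_1+\mathrm{Id}&-\mathrm{Id}\\-\mathrm{Id}&B_2+\mathrm{Id}\end{pmatrix}.
\end{align*}
Also $Q_1\wedge Q_2\not\equiv0$, because near a pole $Q_1$ takes all directions while $Q_2\neq 0$.

\paragraph{Step 2: Transversality.}
The operator $p\mapsto\Div(M^{-1}\nabla p)$ from $H^1$ to $H^{-1}$ is Fredholm of index zero. Let $\nu$ be the dimension of its kernel. Suppose that an element $\zeta$ of the cokernel also annihilates all variations caused by bounded symmetric changes $B_i'$ of the $B_i$. Then $Q^*=M^{-1}(d\zeta+\zeta\alpha)$ satisfies $Q_i^*\cdot B_i'Q_i=0$ for all such $B_i'$. Since $Q_i\ne0$ almost everywhere, $Q^*=0$, and $\zeta=0$ by Lemma~\ref{l:sol}(ii).

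Hence there are an affine family $M_t$, $t\in\R^\nu$, smooth functions $\phi_l,\phi_l'$, and numbers $c_l$ such that the problem
\begin{align}\label{border}
\Div(M_t^{-1}\nabla p)=\sum_{l=1}^\nu\sigma_l\phi_l,\qquad\int p\cdot\phi_l'=c_l\quad(1\le l\le\nu)
\end{align}
for $(p,\sigma)$ has the following property.
\begin{itemize}
\item[(P)] At some $t=t_0$ the linear problem \eqref{border} is invertible, $\sigma(t_0)=0$, $\sigma'(t_0)$ is invertible, and $Q=-M_{t_0}^{-1}\nabla p$ satisfies $Q_1\wedge Q_2\not\equiv0$.
\end{itemize}

\paragraph{Step 3: Stability under homogenization.}
Let $M^k$ be a uniformly bounded and uniformly positive sequence. It \emph{H-converges} to $M$ if the following holds: whenever $\nabla p^k+M^kQ^k=0$, $p^k\rightharpoonup p$ in $H^1$, and $\dv Q^k$ is precompact in $H^{-1}$, we have $Q^k\rightharpoonup-M^{-1}\nabla p$. We use two facts \cite{Al,Ta}.

First, H-convergence is local, is metrizable on uniformly elliptic sets, and is implied by convergence almost everywhere. Second, consider fine laminates with unit normal $e$, made of $M''$ in proportion $\delta$ and $M'$ in proportion $1-\delta$. They H-converge to the tensor with quadratic form
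\begin{align}\label{lam}
Q\mapsto\min_{Z_1,Z_2\perp e}\big\{\delta M''[Q+(1-\delta)Z]+(1-\delta)M'[Q-\delta Z]\big\}.
\end{align}
By the first fact and a diagonal argument, \eqref{lam} is also an H-limit of mixtures of $M'$ and $M''$ when $e$, $M'$, $M''$ are merely measurable. The same subsets can be used for countably many pairs $(M',M'')$.

Now let $M_t$ have property (P). Let $M_t^k$ be uniformly elliptic for $t$ near $t_0$, with two uniformly bounded $t$-derivatives, and suppose that $M^k_t$ H-converges to $M_t$ for $t_0$ and a dense set of $t$. We claim that $M^k_t$ has property (P) for large $k$.

By G{\aa}rding's inequality and a compactness argument, the problems \eqref{border} for $M^k_t$ are uniformly invertible near $t_0$. So $\sigma^k$ is bounded in $C^2$, and it converges to $\sigma$ on a dense set. It therefore converges in $C^1$ and has a non-degenerate zero $t_k\to t_0$. The corresponding solenoidal fields converge weakly to $Q$. By the div--curl lemma their wedge products converge to $Q_1\wedge Q_2$ as distributions. This proves the claim.

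\paragraph{Step 4: Removing the anisotropy.}
Let $e_{i1}$ be a measurable unit eigenvector for the larger eigenvalue of $B_i$, and let $e_{i2},e_{i3}$ be its rotations by $\pm\pi/3$. The tensors $e_{il}\otimes e_{il}$ span the symmetric tensors, and their sum is $\frac32\mathrm{Id}$. So for $t$ near $t_0$ we can write
\begin{align*}
B_{i,t}=\beta_{i,t}\,\mathrm{Id}+\sum_{l=1}^3\gamma_{il,t}\,e_{il}\otimes e_{il},
\end{align*}
with bounded, uniformly positive coefficients that are affine in $t$. We remove the six anisotropic terms one at a time.

Write $M_t[Q]=M_t'[Q]+\gamma_t(Q_i\cdot e)^2$ and set $M_t''[Q]=M_t'[Q]+\delta^{-1}\gamma_t|Q_i|^2$. Then \eqref{lam} equals
\begin{align*}
M_t[Q]+\frac{\delta\mu_t\gamma_t}{\delta\mu_t+(1-\delta)\gamma_t}\,(Q_i\cdot e^\perp)^2,
\end{align*}
where $\mu_t=\min\{M_t'[Z]:Z_i=e^\perp,\ Z_{i'}\perp e\}$. The last term is $O(\delta)$, together with its $t$-derivatives. By Step 3 this family has property (P) for small $\delta$. For such a fixed $\delta$, Step 3 shows that a sufficiently fine mixture of $M_t'$ and $M_t''$ has property (P) too. That mixture is again affine in $t$, and it has one anisotropic term fewer.

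After six rounds the $B_{i,t}$ are scalar. Approximating them boundedly almost everywhere, and using Step 3 once more, we may take them to be polynomials in $x\in\Sph$. Then $Q_1\wedge Q_2$ is analytic, hence non-zero almost everywhere. Regularity in $L^8$ follows from (P) and elliptic estimates. \qed

\section{Argument for Proposition \ref{p:density}: Density of total fluxes}\label{s:density}

For a medium $\theta$, let $\cF=\cF(\theta)$ be the closed span in $W^{1,8}$ of $\theta_0,\dots,\theta_m$ and of all densities of regular mixtures. Let $\cV=\cV(\theta)$ be the set of fields $W$ such that both $W$ and $-W$ are $W^{1,4}$-limits of total fluxes of regular mixtures. By \eqref{scale} and by taking unions, $\cV$ is a closed linear space. We must show that it contains all solenoidal fields in $W^{1,4}$.

\subsection{Adding a species}

If $v$ is continuous and positive, the range of $(p,Q)\mapsto\nabla p+vQ$ on $W^{1,8}\times\{Q\in L^8:\Div Q=0\}$ is closed of codimension one. Indeed, $p\mapsto\Div(v^{-1}\nabla p)$ has index zero, and by the maximum principle its kernel consists of the constants.

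\begin{lemma}\label{l:add}
Let $v=\sum_a\kappa_a\theta_a+\sum_lc_lu_l$, where $\kappa_0>0$, $\kappa_a,c_l\ge0$, and the $u_l$ are densities of regular mixtures. Let $W,W_0\in\cV$. Suppose that $W=\nabla p+vQ$ with $Q$ solenoidal, and that $W_0$ is not of this form. Then $p\in\cF$ and $Q\in\cV$.
\end{lemma}

\begin{proof}
Take regular mixtures whose total fluxes $\tilde W$ and $\tilde W_\pm$ are close to $W$ and $\pm W_0$. For some $s$ close to $1$ we have
\begin{align*}
\tilde W+s\tilde W_++\tilde W_-=\nabla\tilde p+v\tilde Q,
\end{align*}
with $(\tilde p,\tilde Q)$ close to $(p,Q)$. Index the species of these three mixtures by $i$, and write the left-hand side as $\sum_ic_iJ_i$ with $c_i\in\{1,s\}$.

Rescale the three mixtures by \eqref{scale} with $\tau=1/\eta$. Rescale the mixtures containing the $u_l$ with $\tau=\eta$, using the same $\lambda$ throughout. Add a new species with density $1+\eps p_*$, flux $Q_*$, and constants
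\begin{align*}
\kappa_{*a}=\eps\kappa_a,\qquad K_{*l}=\eps c_l/\lambda,\qquad K_{*i}=\eps\eta c_i/\lambda .
\end{align*}
In terms of the unscaled fields, the old equations are perturbed by $O(\eps/\lambda)$. The new equation, divided by $\eps$, is
\begin{align}\label{child}
\nabla p_*+\Big(v+\eta\sum_ic_iu_i\Big)Q_*-(1+\eps p_*)\Big(\sum_ic_iJ_i+\eta\sum_lc_lJ_l\Big)=0 .
\end{align}
The system depends smoothly on the three parameters $\eps$, $\eta$, $\eps/\lambda$, and it is triangular when they vanish. At that point $(\tilde p,\tilde Q)$ is a regular solution of \eqref{child}: we may vary $s$, and $\tilde W_+$ lies outside the range described above.

So for small values of the parameters we obtain a regular mixture, with $(p_*,Q_*)$ close to $(\tilde p,\tilde Q)$. Clearly $p_*\in\cF$. If $\eps\ll\lambda\ll\eta$, the total flux is $Q_*+O(\lambda/\eta)$. The same argument applies to $-W$.
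\end{proof}

\begin{lemma}\label{l:helm}
Suppose that the bilinear form $\ell(gW)$ on $\cF\times\cV$ has rank at least two. Let $Y=\sum g_iW_i$ be a finite sum with $g_i\in\cF$, $W_i\in\cV$, and $\ell(Y)=0$. Then its decomposition $Y=\nabla p+Q$ has $p\in\cF$ and $Q\in\cV$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the closed subspace of $W^{1,4}$ formed by the fields with such a decomposition. Let $g$ be a nonnegative combination of the $\theta_a$ and of densities, and let $W,W_0\in\cV$ satisfy $\ell(gW)=0\ne\ell(gW_0)$. For small $\delta$ put $v=1+\delta g$. By perturbation from $\delta=0$, the equation
\begin{align*}
\nabla p'+vQ'=-g(W+sW_0)
\end{align*}
has a solution $(p',Q',s)$ with $Q'$ solenoidal, and $s\to0$ as $\delta\to0$. Then
\begin{align*}
\nabla(\delta p')+v\,(W+sW_0+\delta Q')=W+sW_0 .
\end{align*}
Moreover $W_0=vW_0-\delta gW_0$ is not in the range of $(p,Q)\mapsto\nabla p+vQ$, because $gW_0$ is not. Lemma~\ref{l:add} gives $p'\in\cF$ and $Q'\in\cV$. Letting $\delta\to0$ we find $gW\in\mathcal Y$.

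Let $\Xi$ be a continuous functional that vanishes on $\mathcal Y$. We have shown that $\Xi(g\,\cdot)=c(g)\,\ell(g\,\cdot)$ on $\cV$ for every $g$ as above with $\ell(g\,\cdot)\ne0$. If $\ell(g_1\cdot)$ and $\ell(g_2\cdot)$ are independent, then $c(g_1)=c(g_1+g_2)=c(g_2)$. By the rank assumption $c$ is therefore constant. These $g$ span a dense subspace of $\cF$, so $\Xi(Y)=c\,\ell(Y)=0$.
\end{proof}

\subsection{Approximation of smooth fields}

If Proposition~\ref{p:density} fails, then for each $k$ it fails for some medium $\theta^k$ with $k$ components and $\|\theta^k_a-\bar\theta_a\|_\infty\le1/k$. We fix such a sequence. A function or field is \emph{approximable in $X$} if it is the limit in $X$, as $k\to\infty$, of elements of $\cF(\theta^k)$ or $\cV(\theta^k)$, respectively.

We will use the dipole Green function $\Gamma$, defined by $\int\Gamma\,\cL p=e\cdot\nabla p(x)$ for a point $x$ and a vector $e\ne0$. It is analytic away from $x$. It is not constant there, because $\cL^*$ maps non-zero distributions supported at $x$ to distributions of order at least two.

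\begin{lemma}\label{l:approx}
Lemma~\ref{l:helm} applies to $\theta^k$ for large $k$. All smooth functions and all smooth solenoidal fields are approximable in $W^{2,4}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By Proposition~\ref{p:linear}, the system \eqref{lin} has a regular solution $(p^k,Q^k)$ with $\beta_i=\sum_a\kappa^k_{ia}\theta^k_a$, and $Q_i^k\to Q_i$ in $L^8$. Given $m_1,m_2>0$, consider two species with densities $m_i+\eps p_i$, fluxes $m_iQ_i$, and constants $\eps\kappa_{ia}/m_i$ and $K_{12}=\eps/(m_1m_2)$. For them \eqref{mix}, divided by $\eps$, is \eqref{lin} up to $O(\eps)$. So there are regular mixtures whose total flux tends to $m_1Q_1^k+m_2Q_2^k$ as $\eps\to0$. The same holds for $-(p^k,Q^k)$. Hence $Q_i^k\in\cV(\theta^k)$.

Continuous functions are approximable in $C^0$, and $\alpha(Q_1)$, $\alpha(Q_2)$ are linearly independent by Lemma~\ref{l:sol}(iv). This gives the rank condition for large $k$. The fields $g_1Q_1+g_2Q_2$ with $g_i\in C^0$ are dense in $L^8$. We approximate them, restore the condition $\ell=0$ by subtracting a small multiple of one fixed product, and apply Lemma~\ref{l:helm}. It follows that smooth functions are approximable in $W^{1,8}$, and smooth solenoidal fields in $L^8$.

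\emph{Step 2.} For $W$ solenoidal and $\ell(gW)=0$, write $gW=\nabla p[g]+Q[g]$. We claim that every smooth field is a finite sum of fields $h\nabla p[g]$, where $g$, $h$, and $W\ne0$ are smooth and $hW=0$. By a partition of unity it suffices to show that, for each $x$, the vectors $\nabla p[g](x)$ span the tangent plane as $g$ and $W$ vary, with $W$ vanishing near $x$.

Suppose that they are all orthogonal to $e\ne0$. Then $\int\Gamma\,W\cdot\nabla g=0$ whenever $\int g\,\alpha(W)=0$. Thus
\begin{align*}
W\cdot\nabla\Gamma+\Gamma\alpha(W)=c_W\,\alpha(W)
\end{align*}
for some constant $c_W$. By linearity and Lemma~\ref{l:sol}(iv), $c_W=c$ does not depend on $W$. By Lemma~\ref{l:sol}(iii), the admissible $W$ span the tangent plane on a dense set. So $d\Gamma+(\Gamma-c)\alpha=0$ away from $x$. Then $\Gamma=c$ there by Lemma~\ref{l:sol}(ii), a contradiction.

\emph{Step 3.} Take approximants $g^k,h^k,W^k$ of such a triple. Since $\alpha(W)\not\equiv0$, small corrections of $g^k$ and $h^k$ give $\ell(g^kW^k)=\ell(h^kW^k)=0$. With the decompositions formed using $W^k$, consider
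\begin{align*}
Y^k=g^kQ[h^k]-h^kQ[g^k]=h^k\nabla p[g^k]-g^k\nabla p[h^k].
\end{align*}
By Lemma~\ref{l:helm}, the first expression is a sum of products of elements of $\cF$ and $\cV$. The second shows that $Y^k\to h\nabla p[g]$ in $L^8$, and that
\begin{align}\label{comm}
d(Y^k)^\flat=dh^k\wedge dp[g^k]-dg^k\wedge dp[h^k]
\end{align}
converges in $L^4$.

By Step 2, every smooth field is a limit of sums of such $Y^k$, with convergence of the curls in $L^4$. If the limit is solenoidal, a small correction of the same type makes $\ell$ vanish on these sums. Their solenoidal parts lie in $\cV(\theta^k)$ and have the same curl. By the div--curl estimate they converge in $W^{1,4}$. So smooth solenoidal fields are approximable in $W^{1,4}$.

\emph{Step 4.} By Lemma~\ref{l:sol}(v), every smooth gradient is a finite sum $\sum g_iW_i$ with smooth $g_i$ and smooth solenoidal $W_i$. We can now approximate this sum in $W^{1,4}$, so smooth functions are approximable in $W^{2,4}$. Repeat Step 3 with these better approximants. Then \eqref{comm} converges in $W^{1,4}$, and the fields converge in $W^{2,4}$.
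\end{proof}

\subsection{A weighted divergence equation}

Lemma~\ref{l:approx} only gives approximation as $k\to\infty$. To get density for a fixed $k$, we localize with fields that vanish at one point $x_0$. Let $\rho$ be the spherical distance to $x_0$, and let $\cI=\{F:F/\rho\in L^2\}$ with the norm $\|F/\rho\|_2$. Note that $1\notin\cI$.

\begin{lemma}\label{l:weight}
Every $F\in\cI$ equals $\Div Y$ for some $Y$ with $\|Y/\rho^2\|_2+\|\nabla Y/\rho\|_2\le C\|F\|_{\cI}$. The constant does not depend on $x_0$.
\end{lemma}

\begin{proof}
First let $\int F=0$, and consider $\dv$ in place of $\Div$. Take a partition of unity $\psi_l$, $l\ge0$, subordinate to dyadic annuli $A_l=\{\rho\sim2^{-l}\}$, where $A_0$ is a cap. Let $\phi_l$ be a standard bump of integral one in $A_{l-1}\cap A_l$. Put $m_l=\int F\sum_{l'\ge l}\psi_{l'}$, so that $m_0=0$, and
\begin{align*}
F_l=\psi_lF+m_{l+1}\phi_{l+1}-m_l\phi_l .
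\end{align*}
The $F_l$ have mean zero and sum to $F$. We have $\|\phi_l\|_\cI\le C4^l$ and $|m_l|\le C\sum_{l'\ge l}4^{-l'}\|F/\rho\|_{L^2(A_{l'})}$, so $\sum_l\|F_l\|_\cI^2\le C\|F\|_\cI^2$. Bogovski\u{\i}'s theorem \cite[Section III.3]{Ga} gives $Y_l\in H^1_0(A_l)$ with $\dv Y_l=F_l$ and $\|\nabla Y_l\|_2+2^l\|Y_l\|_2\le C\|F_l\|_2$. Take $Y=\sum_lY_l$.

Between these weighted spaces, $\Div$ is a compact perturbation of $\dv$. Its range is therefore closed. An element $\zeta$ of the annihilator of the range satisfies $d\zeta+\zeta\alpha=0$ away from $x_0$, so it vanishes. Finally, rotating $x_0$ to a fixed point only moves $\alpha$ within a compact family, which gives the uniformity.
\end{proof}

\subsection{Proof of Proposition \ref{p:density}}

We show that the conclusion does hold for $\theta^k$ when $k$ is large. The index $k$ is suppressed.

\paragraph{Step 1: A splitting of $H^1$.}
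By Lemma~\ref{l:approx} we can choose $g_0\in\cF$ and $W_0\in\cV$, converging in $C^1$ as $k\to\infty$, such that $\pi=W_0\cdot\nabla g_0$ has integral one. Let $\cS$ be the closure of $\cF$ in $H^1$, and let $\cT=\cL\cS+\R\pi\subset H^{-1}$. Let $\cZ\subset H^1$ and $\cS^\perp\subset H^{-1}$ be the annihilators of $\cT$ and $\cS$.

The Lax--Milgram lemma, applied to $\cL$ on $\cS/\R$, gives
\begin{align*}
H^1=\cS\oplus\cZ,\qquad\cT\cap\cS^\perp=\{0\},
\end{align*}
with projections bounded uniformly in $k$. A weak limit, as $k\to\infty$, of elements of $\cZ$ annihilates $\cL C^\infty$ and a function of integral one. So it is zero, and by Rellich's theorem
\begin{align}\label{small}
\|\zeta\|_2\le\eps_k\|\zeta\|_{H^1}\quad\text{for }\zeta\in\cZ,\qquad\text{where }\eps_k\to0 .
\end{align}
Let $X\in\cV\cap C^1$. For $z\in\cF$, apply Lemma~\ref{l:helm} to $zX+\ell(zX)g_0W_0$ and take $\Div$. By density and duality we obtain
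\begin{align}\label{inv}
X\cdot\nabla z\in\cT\quad\text{for }z\in\cS,\qquad\dv(\zeta X)\in\cS^\perp\quad\text{for }\zeta\in\cZ .
\end{align}

\paragraph{Step 2: A splitting of $\cI$.}
The set of pairs of distinct points of $\Sph$ becomes compact when the directions along the diagonal are added. So Lemma~\ref{l:sol}(v) holds uniformly within one finite-dimensional space of smooth solenoidal fields. This property is stable under $C^1$-small perturbations.

By Lemma~\ref{l:approx}, for all large $k$ and every $x_0$ there are therefore $X_1,\dots,X_N\in\cV$ with
\begin{align*}
X_i(x_0)=0,\qquad\|X_i\|_{C^1}\le C,\qquad H:=\sum_iX_i\otimes X_i\ge c\rho^2\,\mathrm{Id}.
\end{align*}
Here $N$, $C$, $c$ do not depend on $k$ or $x_0$.

Given $F\in\cI$, take $Y$ from Lemma~\ref{l:weight} and put $w_i=X_i\cdot H^{-1}Y$. Then $\|w_i\|_{H^1}\le C\|F\|_\cI$ and $Y=\sum_iw_iX_i$. Hence $F=\sum_iX_i\cdot\nabla w_i$. Split $w_i=z_i+\zeta_i$ with $z_i\in\cS$ and $\zeta_i\in\cZ$. Since $\dv X_i=\alpha(X_i)$,
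\begin{align*}
F=\sum_iX_i\cdot\nabla z_i+\sum_i\dv(\zeta_iX_i)-\sum_i\alpha(X_i)\zeta_i .
\end{align*}
By \eqref{inv}, the first sum lies in $\cT\cap\cI$ and the second in $\cS^\perp\cap\cI$, with norms at most $C\|F\|_\cI$. By \eqref{small}, the third has norm at most $C\eps_k\|F\|_\cI$. For large $k$ we can iterate, and we obtain
\begin{align}\label{split}
\cI=(\cT\cap\cI)\oplus(\cS^\perp\cap\cI)\qquad\text{for every }x_0 .
\end{align}

\paragraph{Step 3: $\cS=H^1$.}
Let $\phi\in\cS^\perp\cap H^1$. The double integral of $|\phi(x)-\phi(x_0)|^2/\rho^2$ is finite, so $\phi-\phi(x_0)\in\cI$ for almost every $x_0$. For such $x_0$, Lemma~\ref{l:approx} and \eqref{inv} provide a H\"older continuous $T=X\cdot\nabla z\in\cT$ with $T(x_0)=\phi(x_0)$. Then $T-\phi\in\cI$. By \eqref{split} and $\cT\cap\cS^\perp=\{0\}$, it follows that $T\in\cI$. This forces $T(x_0)=0$. Hence $\cS^\perp\cap H^1=\{0\}$.

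Now let $\zeta\in\cZ$ and $X\in\cV\cap C^1$. Solve $\cL^*\zeta_1=\dv(\zeta X)$ with $\int\zeta_1\pi=0$. By \eqref{inv}, $\zeta_1\in\cZ\cap H^2$. For every $X'\in\cV\cap C^1$, the function
\begin{align*}
\dv(\zeta_1X')=(d\zeta_1+\zeta_1\alpha)(X')
\end{align*}
lies in $\cS^\perp\cap H^1$, so it vanishes. These fields $X'$ span every tangent plane, and Lemma~\ref{l:sol}(ii) gives $\zeta_1=0$. Thus $\dv(\zeta X)=0$ for all $X$, and in the same way $\zeta=0$.

\paragraph{Step 4: Conclusion.}
Finitely many fields in $\cV\cap W^{2,4}$ span every tangent plane. By Step 3, $\cF$ is dense in $L^8$. So the sums $\sum g_iW_i$ are dense in $L^8$, and Lemma~\ref{l:helm} gives $\cF=W^{1,8}$. These sums are then dense in $W^{1,4}$. By Lemma~\ref{l:helm} again, $\cV$ contains every solenoidal field in $W^{1,4}$. This contradicts the choice of $\theta^k$. \qed

\section{Argument for Proposition \ref{p:medium}: Sustaining the medium}\label{s:medium}

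Choose finitely many disjoint closed round disks $O_\nu$, each inside an open hemisphere, with centers $x_\nu$. We write $sO_\nu$ for the concentric disk with $s$ times the radius. For each $a$ choose numbers $c_{a\nu}>0$ close to $\bar\theta_a(x_\nu)$ and not all equal. Let $\theta_a^\infty$ be the Lipschitz function that equals $c_{a\nu}$ on $O_\nu$ and satisfies $\cL\theta_a^\infty=0$ outside the disks.

If the radii and the area of the complement of the disks are small, the weak maximum principle on sets of small measure gives $\|\theta_a^\infty-\bar\theta_a\|_\infty<\eps_0/2$. We fix such a choice.

Near $O_\nu$, let $\rho$ be the distance to $x_\nu$ divided by the radius. By Lemma~\ref{l:sol}(iii) there is a smooth solenoidal $b_0$, supported in the annuli $\{\frac12\le\rho\le1\}$, with $b_0\cdot\nabla\rho>0$ in their interiors. We take
\begin{align*}
b=\Lambda b_0,\qquad L=\cL-b\cdot\nabla,\qquad\Lambda\to\infty .
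\end{align*}
In this section $C$ and $\delta>0$ do not depend on $\Lambda$.

\subsection{Estimates for a strong drift}

\begin{lemma}\label{l:trap}
Let $\chi_\nu\ge0$ be bounded, supported in $\frac34O_\nu$, and continuous and positive near $x_\nu$. For large $\Lambda$, the problem
\begin{align}\label{pin}
Lw=F+\sum_\nu\sigma_\nu\chi_\nu,\qquad w(x_\nu)=c_\nu
\end{align}
has a unique solution $(w,\sigma)$ for all $F\in L^\infty$ and all $c=(c_\nu)$. With $M=\|F\|_\infty+|c|$, it satisfies
\begin{align}\label{pinest}
\|w\|_{W^{2,8}}\le\Lambda^CM,\qquad|\sigma_\nu|\le C\|F\|_{L^\infty(\frac34O_\nu)}+e^{-\delta\Lambda}M .
\end{align}
If $F=0$ and $c_\nu=c_{a\nu}$, then $w\to\theta_a^\infty$ uniformly and $\|w-c_\nu\|_{W^{2,8}(\frac78O_\nu)}\le e^{-\delta\Lambda}$.
\end{lemma}

\begin{proof}
For suitable constants, $V=-C_1e^{-C_2\rho}$ satisfies $\cL V\le-1$ on $\{\frac18\le\rho\le1+\delta\}$. Since $b\cdot\nabla V\ge0$, also $LV\le-1$ there.

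Fix $\frac12<s<s'<1$. For small $\delta_1$, the function $e^{\delta_1\Lambda(\rho-s')}$ is a supersolution of $L$ on $\{s\le\rho\le s'\}$. On $\{\frac18\le\rho\le s\}$, both it and its image under $L$ are exponentially small. Comparing with combinations of this function and $V$, we find that $Lw\ge-\eps$ on $s'O_\nu$ implies
\begin{align}\label{comp}
\sup_{sO_\nu}w\le\sup_{\frac18O_\nu}w+C\eps+e^{-\delta\Lambda}\|w\|_\infty .
\end{align}

We claim that, for large $\Lambda$, solutions of \eqref{pin} satisfy
\begin{align}\label{loc}
\sup_{sO_\nu}|w-c_\nu|+|\sigma_\nu|\le C\big(\|F\|_{L^\infty(s'O_\nu)}+e^{-\delta\Lambda}\|w-c_\nu\|_\infty\big).
\end{align}
Otherwise there is a sequence with $\Lambda\to\infty$, $c_\nu=0$, and $\sigma_\nu\ge0$, along which the left-hand side equals $1$ and the bracket tends to $0$. We have $b=0$ on $\frac12O_\nu$. So a subsequence of $w$ converges locally uniformly in the interior of that disk, and the limit is a subsolution of $\cL$. By \eqref{comp} the limit has an interior maximum. It is therefore constant, hence zero, and $\sigma_\nu\to0$. Applying \eqref{comp} to $\pm w$ now gives a contradiction.

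Outside the disks, solve $\cL V'=-1$ with zero boundary values. Continue $V'$ into each disk by a large multiple of $V-V|_{\rho=1}$, so that the kink is concave. This is a bounded supersolution outside the disks $\frac18O_\nu$, and it gives
\begin{align*}
\|w\|_\infty\le\max_\nu\sup_{\frac18O_\nu}|w|+C(\|F\|_\infty+|\sigma|).
\end{align*}
Together with \eqref{loc}, this yields $\|w\|_\infty+|\sigma|\le CM$. Solvability follows from the Fredholm alternative. The bounds \eqref{pinest} follow from elliptic estimates and from \eqref{loc} with $s'=\frac34$.

Let $F=0$. By \eqref{loc}, $\sigma$ is exponentially small, and so is $w-c_\nu$ on $sO_\nu$ for each $s<1$. Interior estimates give the bound on $\frac78O_\nu$. Comparison with $C(V-V|_{\rho=s})$ on $\{s\le\rho\le1+\delta\}$ gives $\limsup_{\Lambda\to\infty}\sup_{O_\nu}|w-c_\nu|\le C(1-s)$, with $C$ independent of $s$. Let $s\to1$, and use the maximum principle outside the disks.
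\end{proof}

\subsection{Mixtures that compensate the leak}

The terms $\sigma_\nu\chi_\nu$ in \eqref{pin} are the leak. We cancel them using the following mixtures.

\begin{lemma}\label{l:pump}
For each $a$ and $\nu$ there is a function $\chi_{a\nu}$ as in Lemma~\ref{l:trap} with the following property. For each $\eps_1>0$ and each sign there is a regular mixture in $\theta^\infty$ such that, for $1\le a'\le m$,
\begin{align*}
\Big|\cL\sum_i\kappa_{ia'}u_i\mp\delta_{aa'}\chi_{a\nu}\Big|\le\eps_1\qquad\text{on }\bigcup_{\nu'}\tfrac34O_{\nu'} .
\end{align*}
\end{lemma}

\begin{proof}
By Proposition~\ref{p:density}, $\cV(\theta^\infty)$ contains all smooth solenoidal fields. Put $v=1+\theta_a^\infty$. By Hopf's lemma, the level curves of $v$ foliate an open collar around a disk on which $v$ is maximal. For any smooth $F$ compactly supported in this collar, Lemma~\ref{l:sol}(iii) gives a solenoidal $Q$, supported in the collar, with $Q\cdot\nabla v=-F$.

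Taking $\int F\ne0$, we get $\ell(vQ)\ne0$. So the range of $(p,Q)\mapsto\nabla p+vQ$ is not $\ker\ell$. It contains all gradients, so it must miss some smooth solenoidal field $W_0$.

Now take $\int F=0$ and solve $\cL p=F$. Then $W=\nabla p+vQ$ is solenoidal. The dipole Green function with pole $x_\nu$ is not constant on the collar, so we can choose $F$ with $\nabla p(x_\nu)\ne0$. Let $\chi_{a\nu}=|\nabla p|^2$ on $\frac34O_\nu$, extended by zero.

On each disk, $\nabla p$ is solenoidal and $v$ is constant. By Lemma~\ref{l:sol}(iii) there is a solenoidal field, supported in $O_{\nu'}$, that equals $\nabla p$ on $\frac34O_{\nu'}$. Adding multiples of these fields to $W$ changes $Q$ but not $p$. So we can arrange that $W=\pm\nabla p$ on $\frac34O_\nu$, and $W=0$ on $\frac34O_{\nu'}$ for $\nu'\ne\nu$.

Use the mixture from the proof of Lemma~\ref{l:add}, now with $\lambda=\eps^{1/2}$ and $\eta=\eps^3$. Inside the disks, \eqref{child} gives
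\begin{align*}
\cL p_*=\eps\sum_ic_iJ_i\cdot\nabla p_*+O(\eta).
\end{align*}
The new species contributes $\delta_{aa'}\eps^2\cL p_*$ to $\cL\sum_i\kappa_{ia'}u_i$. By \eqref{scale} and \eqref{boot}, the old species contribute $O(\lambda\eta)=o(\eps^3)$. So, if the approximations in that proof are good enough and $\eps$ is small, $\eps^{-3}\cL\sum_i\kappa_{ia'}u_i$ is as close as we like to $\delta_{aa'}W\cdot\nabla p$ on the disks. Rescale by \eqref{scale} with $(\lambda,\tau)=(\eps^{-3},1)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:medium}}

We use the mixtures of Lemma~\ref{l:pump}, for a small $\eps_1$ to be fixed below. The mixture for $(a,\nu,+)$ gets the weight $t_{a\nu}$, and the one for $(a,\nu,-)$ gets the weight $1$. We take $A=\Lambda^k$ with $k$ large. The exponents $C$ below do not depend on $k$.

\paragraph{Step 1: An approximate solution.}
Let $\theta_a^\Lambda$ solve \eqref{pin} with $F=0$, $c_\nu=c_{a\nu}$, and $\chi_\nu=\chi_{a\nu}$. The field $\theta_a^\Lambda b-\nabla\theta_a^\Lambda$ has exponentially small $\Div$. By Lemma~\ref{l:sol}(i) it differs from a solenoidal field $I_a^\Lambda$ by $O(e^{-\delta\Lambda})$ in $W^{1,8}$.

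We have $\theta^\Lambda\to\theta^\infty$ uniformly, and for large $k$ the fields $A^{-1}b$ and $A^{-1}I_a^\Lambda$ tend to zero in $W^{1,8}$. So the solution maps of our mixtures solve \eqref{core2} for $(\theta,I)$ in a neighborhood of $(\theta^\Lambda,I^\Lambda)$ of fixed size. This makes $P_a$ and $Z_a$ functions of $(\theta,I,t)$. They are affine in $t$ and have uniformly bounded derivatives.

Let $P_a^\Lambda$ and $Z_a^\Lambda$ be their values at $(\theta^\Lambda,I^\Lambda)$. By \eqref{boot}, the quantities $\|P_a^\Lambda\|_{C^1}$, $\|\cL P_a^\Lambda\|_\infty$, and $\|Z_a^\Lambda\|_\infty$ are at most $\Lambda^C$ for bounded $t$. On the disks $\frac78O_\nu$ the media converge in $C^1$. So on the disks $\frac34O_\nu$ the densities converge in $C^1$ and the fluxes converge uniformly. Using \eqref{boot} again, we get for large $\Lambda$
\begin{align}\label{pumpest}
\cL P_a^\Lambda=\sum_\nu(t_{a\nu}-1)\chi_{a\nu}+e_a(t)\qquad\text{on }\bigcup_\nu\tfrac34O_\nu .
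\end{align}
Here $e_a$ is affine in $t$, with coefficients bounded by $C\eps_1$ for a constant $C$ independent of $\eps_1$.

\paragraph{Step 2: The linear problem.}
Substitute $\theta=\theta^\Lambda+A^{-2}\theta'$ and $I=I^\Lambda+A^{-2}I'$ in \eqref{core1}, and multiply by $A^2$. This gives
\begin{align}\label{linear}
\nabla\theta_a'+I_a'-\theta_a'b+A^{-1}P_a^\Lambda I_a^\Lambda-\theta_a^\Lambda Z_a^\Lambda=G_a .
\end{align}
The left-hand side is affine in $(\theta',I',t)$. The remainder $G=G(\theta',I',t)\in L^8$ has $C^1$-norm at most $A^{-2}\Lambda^C$ as long as $t$ is bounded and $(\theta',I')$ is bounded by a fixed power of $\Lambda$.

First regard $G$ as given. Equation \eqref{linear} determines $I_a'$. If we put $\theta_a'=w_a+A^{-1}P_a^\Lambda\theta_a^\Lambda$, then $I_a'$ is solenoidal exactly when
\begin{align*}
Lw_a=\Div G_a+F_a(t),\qquad
F_a(t)=Z_a^\Lambda\cdot\nabla\theta_a^\Lambda-A^{-1}\big(I_a^\Lambda\cdot\nabla P_a^\Lambda+L(P_a^\Lambda\theta_a^\Lambda)\big).
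\end{align*}
We have $\|F_a\|_\infty\le\Lambda^C$. On $\frac34O_\nu$ we have $\theta_a^\Lambda=c_{a\nu}$ and $I_a^\Lambda=c_{a\nu}b$ up to exponentially small errors. The terms containing $b\cdot\nabla P_a^\Lambda$ then cancel, and
\begin{align*}
F_a=-A^{-1}c_{a\nu}\,\cL P_a^\Lambda+O(e^{-\delta\Lambda})\qquad\text{on }\tfrac34O_\nu .
\end{align*}
Solve \eqref{pin} with $F=F_a(t)$ and $c=0$. By \eqref{pinest} and \eqref{pumpest}, the multipliers are
\begin{align*}
\sigma_{a\nu}(t)=A^{-1}\big(c_{a\nu}(t_{a\nu}-1)+e_{a\nu}(t)\big),
\end{align*}
where $e_{a\nu}$ is affine with coefficients bounded by $C\eps_1$.

The term $\Div G_a$ can be included at a polynomial cost. Subtracting $(\cL-1)^{-1}\Div G_a$ from $w_a$ leaves a right-hand side in $L^8$. A second such subtraction leaves one in $L^\infty$, of norm at most $\Lambda^C\|G_a\|_8$.

Now fix $\eps_1$ small, and choose $t$ so that all multipliers vanish. We conclude that for $G=0$ the equation \eqref{linear} has a solution with $|t_{a\nu}-1|\le\frac14$ and $\|(\theta',I')\|_{W^{1,8}\times L^8}\le\Lambda^C$. Moreover, its linear part has a right inverse of norm at most $A\Lambda^C$.

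\paragraph{Step 3: Conclusion.}
For large $k$ we have $A\Lambda^C\cdot A^{-2}\Lambda^C\to0$. The contraction principle then gives a solution of \eqref{linear} with $G=G(\theta',I',t)$. It is regular, and its weights are positive. Since \eqref{core2} was eliminated at a regular solution, we have found a regular solution of \eqref{core}. Finally $\theta\to\theta^\infty$ uniformly as $\Lambda\to\infty$, so it remains to fix $\Lambda$ large. \qed

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

\paragraph{Step 1: Choice of the remaining species.}
Let $b_*$ and $A$ be given by Proposition~\ref{p:medium}. Choose $r>0$ so small that the solution map of \eqref{core} is defined for all solenoidal $b$ with $\|b-b_*\|_8\le r$ and all right-hand sides $G^0$ with $\|G^0\|_8\le r$. We also require that the resulting media lie within $\eps_0$ of $\bar\theta$. By weak continuity, these media form a compact set $\mathcal K\subset C^0$.

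For each medium in $\mathcal K$, Proposition~\ref{p:density} gives a regular mixture whose total flux is within $r/4$ of $-b_*$ in $L^8$. Its solution map is defined for media in a $C^0$-neighborhood and for small right-hand sides, and there the total flux stays within $r/2$ of $-b_*$.

Cover $\mathcal K$ by finitely many of these neighborhoods $\mathcal U_l$, $l\ge1$. We call the corresponding mixtures the \emph{driving} mixtures. Let $\psi_l$ be a continuous partition of unity on $\mathcal K$ with $\operatorname{supp}\psi_l\subset\mathcal U_l$. Let $\tilde\psi_l:\mathcal K\to[0,1]$ be continuous, supported in $\mathcal U_l$, and equal to $1$ on $\operatorname{supp}\psi_l$.

\paragraph{Step 2: The Maxwell--Stefan system.}
Let $\mu>0$ be small. We use the following species.
\begin{itemize}
\item The labels have densities $\mu\theta_a$ and fluxes $\mu I_a$.
\item A species of a mixture has density $\lambda u_i$ and flux $\lambda\tau J_i$. For the mixtures in \eqref{core} we take $(\lambda,\tau)=(\mu A^{-2}t_i,\,A)$. For the $l$-th driving mixture we take $(\lambda,\tau)=(\mu^2\psi_l(\theta),\,\mu^{-2})$, and we omit that mixture if $\psi_l(\theta)=0$.
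\item The solvent, with index $0$, has flux $b$. Its density is one minus the sum of all other densities, which is $1+O(\mu)$.
\end{itemize}
For a label $a$, and for $i,j$ in the same mixture, we set
\begin{align*}
\frac1{D_{0a}}=1,\qquad\frac1{D_{0i}}=\frac{\kappa_{i0}}\tau,\qquad\frac1{D_{ai}}=\frac{\kappa_{ia}}{\mu\tau},\qquad\frac1{D_{ij}}=\frac{K_{ij}}{\lambda\tau}.
\end{align*}
Every friction coefficient that is zero or not yet defined is set equal to $\mu^3$. Thus all diffusivities are symmetric, positive, and finite.

Divide the flux law in \eqref{MS} by $\mu$ for a label, and by $\lambda$ for a species of a mixture. We obtain exactly \eqref{core}, and \eqref{mix} for the $l$-th driving mixture, with error terms $\mathcal E^0$ and $\mathcal E^l$ on the right-hand sides. The errors come from three sources.
\begin{itemize}
\item The solvent density differs from $1$ by $O(\mu)$.
\item The driving mixtures exert a force $O(\mu)$ on the labels. The fluxes of the solvent and the labels enter the equations of the driving mixtures with a factor $\tau^{-1}=\mu^2$.
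\item The added frictions contribute $O(\mu^3\tau)+O(\mu^3)=O(\mu)$.
\end{itemize}
The constraint that all fluxes sum to zero reads
\begin{align}\label{closing}
b=-\sum_l\psi_l(\theta)\sum_{i\in l}J_i+\mathcal E^b ,
\end{align}
where the inner sum runs over the $l$-th driving mixture, and $\mathcal E^b=O(\mu)$ is solenoidal.

All error terms are linear in the fluxes and contain no negative power of any $\psi_l$. The $l$-th driving mixture enters the equations of the other species only with the factor $\psi_l(\theta)$. The flux law of the solvent is minus the sum of all the others, so it holds automatically.

\paragraph{Step 3: The fixed point.}
Consider tuples $(b,G^0,G^1,\dots)$ in a product of closed balls of $L^8$, with $b$ solenoidal. The first two balls are those of Step 1, and the others are small. Given such a tuple, solve \eqref{core} with the data $(b,G^0)$; this determines $\theta\in\mathcal K$. For each $l$ with $\theta\in\mathcal U_l$, solve the equations of the $l$-th driving mixture with right-hand side $G^l$.

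We map the tuple to a new one. Its first entry is the right-hand side of \eqref{closing}, its second is $\mathcal E^0$, and the remaining ones are $\tilde\psi_l(\theta)\mathcal E^l$. This map is weakly continuous. The new $b$ lies within $r/2+O(\mu)$ of $b_*$, and the other new entries are $O(\mu)$. So for small $\mu$ the product of balls is mapped into itself.

The Schauder--Tychonoff theorem gives a fixed point. At the fixed point, $\tilde\psi_l(\theta)=1$ for every mixture that is present. We have therefore solved the last three equations of \eqref{MS} on $\Sph$, with positive densities $U_i\in W^{1,8}$ and solenoidal fluxes. By the choice of $\eps_0$, one of the labels is not constant.

\paragraph{Step 4: The lift.}
The flux law is invertible on $\{\sum_iJ_i=0\}$ \cite{B11,JS}. So the fluxes are linear in $\nabla U$, with coefficients that are smooth in $U$, and \eqref{boot} shows by bootstrapping that $U$ is smooth.

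By \eqref{lift}, the lifted fields solve \eqref{MS} for $x\ne0$, and $|\nabla u|+|J|\le C/|x|$. Thus $\nabla u$ and $J$ are locally square integrable in $\R^3$. A cut-off at radius $\eps$ produces an error $O(\eps)$, so the equations hold across the origin. On every sphere around the origin, $u$ takes all values in $U(\Sph)$. Hence it is discontinuous at $0$.

To increase $n$ by one, split a species into two equal halves. Both halves keep the old diffusivities with the other species, and their mutual diffusivity is arbitrary. \qed

\subsection{Proof of Corollary \ref{c:dim}}

For $d\ge3$, extend $u$ constantly in the additional variables. The singular set is then $\{0\}\times\R^{d-3}\times\R$, which has parabolic dimension $(d-3)+2$. For $d=2$, a singular point of a stationary solution would give a singular segment in time. Such a segment has parabolic dimension $2$, which contradicts \eqref{partial}. \qed

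\subsection{Proof of Theorem \ref{t:noflux}}

Fix a point $\bar u$ in the open simplex. Extend $u|_{B_1}$ to a map $\tilde u$ into the open simplex that is smooth away from $0$ and equals $\bar u$ outside $B_2$. Let $S=B_2\setminus\overline{B_1}$.

The simplex has dimension at least $7$. By the transversality theorems \cite[Chapter II]{GG}, an arbitrarily small perturbation makes $\tilde u|_S$ injective, with image disjoint from $U(\Sph)\cup\{\bar u\}$. We may take the perturbation to vanish to second order on $\partial S$.

Let $\tilde J$ be the fluxes determined by $\tilde u$, and let $F=\nabla\cdot\tilde J$. Then $F$ is continuous, vanishes outside $S$, and satisfies $\sum_iF_i=0$. Therefore $f(\tilde u(x)):=F(x)$ is a well-defined continuous function on the compact set $\tilde u(\overline{B_3}\setminus B_{1/2})$. This set contains $U(\Sph)$, on which $f=0$. Extend $f$ continuously with $\sum_if_i=0$. Since $\tilde J=0$ near $\partial\Omega$, the function $\tilde u$ is the required solution. \qed

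\end{document}
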